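\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\per}{\operatorname{per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic Gagliardo seminorms: a short proof]
{Strict rearrangement inequalities for periodic Gagliardo seminorms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the P\'olya-Szeg\H o inequalities of Csat\'o and Mas for the periodic Gagliardo seminorm, including all cases of equality. One polarization argument covers both the periodic and the cylindrical rearrangement. No rearrangement inequality is assumed: apart from basic measure theory, the only result that we quote is the strong maximum principle. For $p=1$, the cases of equality are obtained without a continuity assumption.
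\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two inequalities for the periodic Gagliardo seminorm}

The purpose of this note is to prove, from first principles, that two natural rearrangements do not increase the seminorm
\[
 [u]^{\per}_{W^{s,p}}:=\left(\int_{(-\pi,\pi)\times\R^{n-1}}d\xi\int_{\R^n}d\eta\,
 \frac{|u(\xi)-u(\eta)|^p}{|\xi-\eta|^{n+sp}}\right)^{1/p}.
\]
Here $0<s<1$, $1\le p<+\infty$, and $u:\R^n\to\R$ is $2\pi$-periodic in the first coordinate of $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$. The \emph{periodic rearrangement} $u^{*\per}$ is the periodic function that, for each $\xi'$, agrees on $(-\pi,\pi)$ with the symmetric decreasing rearrangement of $|u(\cdot,\xi')|$ on that interval. For $n\geq2$, the \emph{cylindrical rearrangement} $u^{*\,n,1}$ replaces each $|u(\xi_1,\cdot)|$ by its Schwarz rearrangement in $\R^{n-1}$. As usual, this definition presupposes that the superlevel sets being rearranged have finite measure; see, however, Remark~\ref{rem:infinite}.

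\begin{theorem}[Csat\'o and Mas \cite{CM}]\label{thm:intro}
Let $0<s<1$ and $1\le p<+\infty$, and let $u:\R^n\to\R$ be measurable and $2\pi$-periodic in $\xi_1$. Then
\[
 [u^{*\per}]^{\per}_{W^{s,p}}\le[u]^{\per}_{W^{s,p}}
 \qquad\text{and}\qquad
 [u^{*\,n,1}]^{\per}_{W^{s,p}}\le[u]^{\per}_{W^{s,p}}.
\]
\end{theorem}

The complete statement, with the cases of equality, is Theorem~\ref{thm:main}. It contains both main results of \cite{CM}, namely Theorems 5.1 and 5.2 there (we always refer to the arXiv version). For $p=1$ those theorems describe the equality cases among continuous functions and, for the periodic rearrangement, among characteristic functions. Whether continuity is needed was left open. It is not, since the coarea formula reduces the question to characteristic functions.

Let us recall the earlier work. In $\R^n$ the corresponding inequality is due to Almgren and Lieb \cite{AL}, and its cases of equality were described by Frank and Seiringer \cite{FS}. For the periodic fractional perimeter, the cylindrical rearrangement was considered by D\'avila, del Pino, Dipierro, and Valdinoci \cite{DDDV}, and both rearrangements by Cabr\'e, Csat\'o, and Mas \cite{CCM1}, who also settled the case $n=1$, $p=2$ in \cite{CCM2}. Alcover and Bruera \cite{AB} have since treated anisotropic perimeters.

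The proof in \cite{CM} works on pairs of slices of $u$. It starts from the strict Riesz inequalities on the circle and in $\R^{n-1}$, and upgrades each to a nonexpansivity theorem for two functions, with several truncation arguments for the cases of equality. A Laplace transform and the monotonicity of the periodic heat kernel make these theorems applicable, and finally the centers of the different slices are matched. As noted in \cite{CM}, much of the nonexpansivity theory can instead be quoted from Burchard and Hajaiej \cite[Theorem 2]{BH}. This moves the work into that theorem, whose proof combines a two-point inequality, an approximation theorem based on compactness, cutoff arguments, and a characterization of radial functions through reflections.

\subsection{Approximation by polarizations}

We work instead with the single function $u$ on the cylinder $(\R/2\pi\Z)\times\R^{n-1}$, and polarize all its slices at once. Our main tool is the following; the definitions are given in Section~\ref{sec:prelim}.

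\begin{theorem}\label{thm:approx}
Let $u\ge0$ be measurable and $2\pi$-periodic in $\xi_1$, and let $u^*$ be either of its two rearrangements. There are functions $u_j$, each obtained from $u$ by finitely many polarizations, such that $u_j\to u^*$ almost everywhere.
\end{theorem}

This follows from a linear recursion for one set, and requires no continuity, boundedness, or integrability of $u$. Since a polarization does not increase the seminorm, Fatou's lemma then gives Theorem~\ref{thm:intro}. The same sequence settles the cases of equality: for $p>1$, a polarization that preserves the seminorm either fixes or reflects the whole function, so that every $u_j$ is an isometric copy of $u$. Thus we need no Riesz inequality, no truncation, no characterization of radial functions, and no matching of centers. The auxiliary nonexpansivity theorems of \cite{CM} are neither used nor reproved. The Laplace transform and the heat kernel are also unnecessary, because the periodized kernel itself solves an elliptic equation.

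The method has well-known sources. The proof of rearrangement inequalities by polarization goes back to Ahlfors and to Baernstein and Taylor \cite{BT}, and Lemma~\ref{lem:twopoint} is the standard two-point computation. Approximation theorems for continuous or $L^p$ functions are due to these last authors, to Brock and Solynin \cite{BS} and, with random reflections, to Van Schaftingen \cite{VS}. Our proof of Theorem~\ref{thm:approx} adapts the averaging argument that Burchard and Fortier \cite[Proposition 4.1]{BF} used for bounded sets; see also \cite{B}. We compare the set with a slightly smaller ball, which makes their quadratic recursion linear and allows unbounded sets. Reducing equality to equality in each two-point inequality is an idea of Beckner, used in \cite{BH}; see also \cite[Appendix A]{HLZ} for a recent instance. Passing to the limit along isometric copies is in the spirit of the proof of \cite[Theorem 3.9]{LL}. Finally, Lemma~\ref{lem:kernel} is known from \cite{CCM1}. Our proof is an elliptic counterpart of the parabolic argument in Appendix B of that paper, based on Weinstein's equation \cite{W}.

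\section{Some preliminaries on polarization}\label{sec:prelim}

Let $\T:=\R/2\pi\Z$, and denote by $|x|\in[0,\pi]$ the distance from $x\in\T$ to $0$. We regard periodic functions as functions on $M:=\T\times\R^{n-1}$, and we choose Borel representatives. To handle both rearrangements together, we write $M=X\times Z$ and $\xi=(x,z)$, where
\[
 (X,Z)=(\T,\R^{n-1})\ \text{ in the periodic case},\qquad
 (X,Z)=(\R^{n-1},\T)\ \text{ in the cylindrical case}.
\]
If $n=1$, then $Z$ is a point of mass one. An isometry $g$ of $X$ acts on $M$ by $g(x,z):=(gx,z)$.

A \emph{ball} will always be a centered one, $\{x\in X:|x|<r\}$ with $0\le r<+\infty$. If $A\subset X$ has finite measure $|A|$, then $A^*$ is the smallest ball of that measure. Given $u:M\to\R$, set
\[
 U_{z,t}:=\{x\in X:|u(x,z)|>t\},\qquad
 u^*(x,z):=\int_0^{+\infty}dt\,\chi_{U_{z,t}^*}(x).
\]
It is understood that $|U_{z,t}|<+\infty$ for almost every $z$ and all $t>0$, which is automatic if $X=\T$. Then $u^*$ is finite almost everywhere and $\{u^*(\cdot,z)>t\}=U_{z,t}^*$. According to the case, $u^*$ is $u^{*\per}$ or $u^{*\,n,1}$.

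A \emph{reflection} $\sigma$ of $X$ is the reflection in an affine hyperplane if $X=\R^{n-1}$, and a map $x\mapsto\theta-x$ if $X=\T$. We only use reflections with $\sigma0\ne0$. Then $H:=\{x\in X:|x|<|\sigma x|\}$ is an open half-space or half-circle, $X$ is the disjoint union of $H$, $\sigma H$, and the null set of fixed points, and
\begin{equation}\label{eq:closer}
 |x-y|<|x-\sigma y|\qquad\text{for all }x,y\in H.
\end{equation}
(For $\T$, view $\sigma$ as the reflection of the unit circle in a diameter, and note that arc distance increases with chord length.) The \emph{polarization} of $u\ge0$ is
\[
 u^\sigma:=\max\{u,u\circ\sigma\}\ \text{ in }H\times Z,
 \qquad u^\sigma:=\min\{u,u\circ\sigma\}\ \text{ elsewhere}.
\]
Likewise, for $A\subset X$, the set $A^\sigma$ coincides with $A\cup\sigma A$ in $H$ and with $A\cap\sigma A$ elsewhere. Polarization only permutes the two values taken on each pair $\{x,\sigma x\}$. Hence $|A^\sigma|=|A|$. Since $\{u^\sigma(\cdot,z)>t\}=(U_{z,t})^\sigma$, we also have $(u^\sigma)^*=u^*$.

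\begin{lemma}\label{lem:ball}
For every Borel set $A\subset X$ and every ball $B$,
\[
 |A^\sigma\cap B|=|A\cap B|+|\{x\in B\setminus A:\ \sigma x\in A\setminus B\}|.
\]
\end{lemma}

\begin{proof}
Within the $\sigma$-invariant set $B\cap\sigma B$, the sets $A$ and $A^\sigma$ have the same measure. The remaining part $B\setminus\sigma B$ is contained in $H$, where $A^\sigma$ coincides with $A\cup\sigma A$.
\end{proof}

\section{Convergence under iterated polarization}\label{sec:approx}

In this section we prove Theorem~\ref{thm:approx}. We choose the reflections at random, so that a single choice serves all slices and all levels.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
There are three steps.

\medskip
\noindent\underline{\emph{Step 1} (choice of the reflections):}
\smallskip

There is a random reflection $\sigma$ such that, for every ball $B'$ and some $c=c(B')>0$,
\begin{equation}\label{eq:spread}
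 \Prob(\sigma x\in S)\ge c\,|S|\qquad\text{for all $x\in B'$ and all Borel sets $S\subset B'$}.
\end{equation}
On $\T$, take $\sigma x=\theta-x$ with $\theta$ uniform; the probability is then $|S|/(2\pi)$. On $\R^d$, $d=n-1$, take $\sigma x=x+(h-2x\cdot\omega)\omega$, where $\omega$ is uniform on $\Sph^{d-1}$ and $h\in\R$ is independent of $\omega$, with standard Gaussian density $\gamma$. Let $R$ be the radius of $B'$ and substitute $\rho=h-2x\cdot\omega$. If $x+\rho\omega\in S$, then $|\rho|\le2R$ and $|h|\le4R$. Therefore
\[
 \Prob(\sigma x\in S)
 \ge\frac{\gamma(4R)}{|\Sph^{d-1}|}\int_{\Sph^{d-1}}d\omega\int_0^{+\infty}d\rho\,\chi_S(x+\rho\omega)
 =\frac{\gamma(4R)}{|\Sph^{d-1}|}\int_S\frac{dy}{|y-x|^{d-1}},
\]
and \eqref{eq:spread} follows from $|y-x|\le2R$. In both cases $\sigma0\ne0$ almost surely.

Let $\sigma_1,\sigma_2,\dots$ be independent copies of $\sigma$ on a probability space $\Omega$. A subscript $j$ on $A$, $U_{z,t}$, or $u$ will denote the result of polarizing successively by $\sigma_1,\dots,\sigma_j$. These objects are jointly Borel measurable in the point and in the parameters of the reflections.

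\medskip
\noindent\underline{\emph{Step 2} (convergence for one set):}
\smallskip

We claim that every Borel set $A\subset X$ of finite measure satisfies
\begin{equation}\label{eq:set}
 \Ex\,|A_j\triangle A^*|\to0\qquad\text{as }j\to+\infty.
\end{equation}
We may assume $|A|>0$. Fix a ball $B$ with $|B|<|A|$, and then a ball $B'\supset B$ with $\varepsilon:=|A\cap B'|-|B|>0$. By Lemma~\ref{lem:ball} we have $|A_j\cap B'|\ge|A\cap B'|$, so the set $S:=(A_j\cap B')\setminus B$ has measure at least $\varepsilon$. Thus, by \eqref{eq:spread}, once $\sigma_1,\dots,\sigma_j$ are fixed, each $x\in B\setminus A_j$ is sent into $A_j\setminus B$ by $\sigma_{j+1}$ with probability at least $c\varepsilon$. Averaging the identity of Lemma~\ref{lem:ball} for $A_j$ and $B$, we get
\[
 \Ex\,|B\setminus A_{j+1}|\le(1-c\varepsilon)\,\Ex\,|B\setminus A_j|.
\]
Hence $\Ex\,|B\setminus A_j|\to0$. Since
\[
 |A_j\triangle A^*|=2|A^*\setminus A_j|\le2(|A|-|B|)+2|B\setminus A_j|
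\]
and $|B|$ can be taken arbitrarily close to $|A|$, this proves \eqref{eq:set}.

\medskip
\noindent\underline{\emph{Step 3} (convergence for functions):}
\smallskip

For $\alpha,\beta\ge0$ one has $|e^{-\alpha}-e^{-\beta}|=\int_0^{+\infty}dt\,e^{-t}|\chi_{\{\alpha>t\}}-\chi_{\{\beta>t\}}|$. Consequently, for every ball $B$ and every bounded Borel set $D\subset Z$,
\[
 \Ex\int_{B\times D}|e^{-u_j}-e^{-u^*}|
 =\int_Ddz\int_0^{+\infty}dt\,e^{-t}\,
 \Ex\,\big|B\cap\big((U_{z,t})_j\triangle U_{z,t}^*\big)\big|.
\]
The integrand is at most $|B|e^{-t}$, so this tends to $0$ by \eqref{eq:set} and dominated convergence. Exhausting $M$ by such sets $B\times D$, we find a subsequence along which $u_j\to u^*$ almost everywhere in $\Omega\times M$. By Fubini's theorem, almost every outcome in $\Omega$ gives the required sequence.
\end{proof}

\section{The seminorm under one polarization}\label{sec:one}

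Set $\lambda:=(n+sp)/2$ and
\[
 F(t,r):=\sum_{k\in\Z}\big((t+2k\pi)^2+r^2\big)^{-\lambda},
 \qquad K(\xi):=F(\xi_1,|\xi'|).
\]
The function $F$ is even and $2\pi$-periodic in $t$. Keeping the kernel $K$ fixed, we define for every $q\ge1$
\[
 \En_q[u]:=\int_Md\xi\int_Md\eta\,|u(\xi)-u(\eta)|^qK(\xi-\eta).
\]
Splitting $\R^n$ into periods shows that $([u]^{\per}_{W^{s,p}})^p=\En_p[u]$.

\begin{lemma}\label{lem:kernel}
For each $z\in Z$, the kernel $K(x,z)$ is a strictly decreasing function of $|x|$.
\end{lemma}

\begin{proof}
In the cylindrical case this holds term by term. Consider the periodic case. Since $2\lambda>1$, the series for $F$ and its termwise derivatives converge locally uniformly away from the points $(2k\pi,0)$. It suffices to show that
\[
 G(t,r):=-\frac{\partial_tF(t,r)}{2\lambda}
 =\sum_{k\in\Z}\frac{t+2k\pi}{((t+2k\pi)^2+r^2)^{\lambda+1}}
\]
is positive for $0<t<\pi$ and $r\ge0$. For $r=0$, pairing the indices $k$ and $-k-1$ gives
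\begin{equation}\label{eq:bottom}
 G(t,0)=\sum_{k\ge0}\Big((t+2k\pi)^{-2\lambda-1}-(2\pi-t+2k\pi)^{-2\lambda-1}\Big)>0.
\end{equation}
Next, $f:=(t^2+r^2)^{-\lambda}$ satisfies $f_{tt}+f_{rr}=4\lambda^2(t^2+r^2)^{-\lambda-1}=-2\lambda f_r/r$. Translating in $t$, summing, and differentiating in $t$, we obtain
\[
 G_{tt}+G_{rr}+\frac{2\lambda}{r}\,G_r=0\qquad\text{in }\Sigma:=(0,\pi)\times(0,+\infty).
\]
As $G$ is odd and $2\pi$-periodic in $t$, it vanishes for $t\in\{0,\pi\}$, $r>0$. At the corner $(0,0)$, the term $k=0$ is positive in $\Sigma$ and the sum of the others tends to $0$. For $r\ge1$ we have $|G(t,r)|\le F(t,1)/r$. Together with \eqref{eq:bottom}, this shows that $\liminf G\ge0$ at every point of $\partial\Sigma$ and at infinity.

If $G\le0$ somewhere in $\Sigma$, then $G$ therefore attains a nonpositive minimum in $\Sigma$. The strong maximum principle \cite[Theorem 3.5]{GT} states that a $C^2$ solution of $\Delta G+b\cdot\nabla G=0$ in a connected open set, with $b$ locally bounded, is constant if it attains its minimum. So $G$ would be a nonpositive constant, in contradiction with \eqref{eq:bottom}.
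\end{proof}

\begin{lemma}\label{lem:twopoint}
Let $q>1$ and $u\ge0$. Then $\En_q[u^\sigma]\le\En_q[u]$ for every reflection $\sigma$. If both sides are finite and equal, then either $u^\sigma=u$ a.e.\ in $M$, or $u^\sigma=u\circ\sigma$ a.e.\ in $M$.
\end{lemma}

\begin{proof}
For distinct $\xi,\eta\in H\times Z$ write $\alpha=u(\xi)$, $\alpha'=u(\sigma\xi)$, $\beta=u(\eta)$, $\beta'=u(\sigma\eta)$, and
\[
 P:=|\alpha-\beta|^q+|\alpha'-\beta'|^q,\qquad Q:=|\alpha-\beta'|^q+|\alpha'-\beta|^q.
\]
Since $\sigma$ is an isometry of $X$,
\[
 \En_q[u]=\int_{H\times Z}d\xi\int_{H\times Z}d\eta\,\big(P\,K(\xi-\eta)+Q\,K(\xi-\sigma\eta)\big).
\]
Polarization sorts the pairs $(\alpha,\alpha')$ and $(\beta,\beta')$ in decreasing order. If $(\alpha-\alpha')(\beta-\beta')\ge0$, this changes neither $P$ nor $Q$. Otherwise it exchanges $P$ and $Q$, and the integrand drops by
\[
 (P-Q)\big(K(\xi-\eta)-K(\xi-\sigma\eta)\big).
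\]
The second factor is positive by \eqref{eq:closer} and Lemma~\ref{lem:kernel}. The first is positive by the strict convexity of $|\cdot|^q$, because $\alpha-\beta'$ and $\alpha'-\beta$ then lie strictly between $\alpha-\beta$ and $\alpha'-\beta'$ and have the same sum. This proves the inequality.

If both sides are finite and equal, then $(\alpha-\alpha')(\beta-\beta')\ge0$ for almost every $(\xi,\eta)$. Hence one of the sets $\{u<u\circ\sigma\}$ and $\{u>u\circ\sigma\}$ meets $H\times Z$ in a null set. In the first case $u^\sigma=u$ a.e., and in the second $u^\sigma=u\circ\sigma$ a.e.
\end{proof}

\section{The seminorm under periodic and cylindrical rearrangement}\label{sec:main}

We now state and prove the full result. It implies Theorem~\ref{thm:intro}, which is trivial when the seminorm of $u$ is infinite.

\begin{theorem}\label{thm:main}
Let $0<s<1$ and $1\le p<+\infty$, and let $u:\R^n\to\R$ be measurable and $2\pi$-periodic in $\xi_1$, with $[u]^{\per}_{W^{s,p}}<+\infty$. Let either
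\[
 n\ge1,\quad u^*=u^{*\per},\quad V=\R\times\{0\},
 \qquad\text{or}\qquad
 n\ge2,\quad u^*=u^{*\,n,1},\quad V=\{0\}\times\R^{n-1}.
\]
Then
\begin{equation}\label{eq:main}
 [u^*]^{\per}_{W^{s,p}}\le[u]^{\per}_{W^{s,p}},
\end{equation}
and the cases of equality are as follows, where $\pm$ stands for a constant sign.
\begin{itemize}
\item[$(i)$] Let $p>1$, or let $p=1$ and $u$ be a characteristic function. Equality holds if and only if $u=\pm u^*(\cdot-a)$ a.e.\ for some $a\in V$.
\item[$(ii)$] Let $p=1$. Equality holds if and only if $u=\pm|u|$ a.e.\ and, for almost every $\tau>0$, there is $a_\tau\in V$ such that $\{|u|>\tau\}=\{u^*>\tau\}+a_\tau$ up to a null set.
\end{itemize}
\end{theorem}

\begin{proof}
We work on $M$, where translations by $V$ become translations of $X$. We have $\big||u(\xi)|-|u(\eta)|\big|\le|u(\xi)-u(\eta)|$, with strict inequality on $\{u>0\}\times\{u<0\}$. Thus $\En_p[|u|]\le\En_p[u]$, with equality exactly when $u=\pm|u|$ a.e. Since $|u|^*=u^*$, we may assume that $u\ge0$.

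In Steps 1 and 2 we consider any exponent $q>1$ and any $u\ge0$ with $\En_q[u]<+\infty$. The choice $q=p$ proves the theorem for $p>1$, and the choice $q=2$ will give the case $p=1$.

\medskip
\noindent\underline{\emph{Step 1} (the inequality for $q>1$):}
\smallskip

Let $u_j$ be as in Theorem~\ref{thm:approx}. By Fatou's lemma and Lemma~\ref{lem:twopoint},
\[
 \En_q[u^*]\le\liminf_{j\to+\infty}\En_q[u_j]\le\En_q[u].
\]

\medskip
\noindent\underline{\emph{Step 2} (equality for $q>1$):}
\smallskip

We show that $\En_q[u]=\En_q[u^*]$ if and only if $u(x,z)=u^*(x-a,z)$ a.e.\ for some $a\in X$. The condition is sufficient by translation invariance, so assume that equality holds.

Any $v$ obtained from $u$ by finitely many polarizations has $v^*=u^*$. By Step 1 and Lemma~\ref{lem:twopoint}, $\En_q[u^*]\le\En_q[v]\le\En_q[u]$, so all such $v$ have the same energy. By Lemma~\ref{lem:twopoint} again, each polarization leading from $u$ to $u_j$ either fixes or reflects the function. Hence $u_j=u\circ g_j$ a.e.\ for an isometry $g_j$ of $X$. Put $a_j:=g_j0$, so that $|g_j^{-1}x|=|x-a_j|$.

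Suppose first that $a_j\to a$ along a subsequence. Since $u^*$ depends on $x$ only through $|x|$, a change of variables and dominated convergence give, for every ball $B$ and every bounded Borel set $D\subset Z$,
\[
 \int_{B+a_j}dx\int_Ddz\,\big|e^{-u(x,z)}-e^{-u^*(x-a_j,z)}\big|
 =\int_{B\times D}|e^{-u_j}-e^{-u^*}|\to0.
\]
Translations are continuous in $L^1_{\rm loc}$, and therefore $u(x,z)=u^*(x-a,z)$ a.e.

Otherwise $X=\R^{n-1}$ and $|a_j|\to+\infty$. For almost every $z$, every $t>0$, and every ball $B$, Fatou's lemma and $|U_{z,t}|<+\infty$ give
\begin{equation}\label{eq:escape}
 |U^*_{z,t}\cap B|\le\liminf_{j\to+\infty}|\{u_j(\cdot,z)>t\}\cap B|
 =\liminf_{j\to+\infty}|U_{z,t}\cap(B+a_j)|=0.
\end{equation}
Thus $u=u^*=0$ a.e., and any $a$ will do.

\medskip
\noindent\underline{\emph{Step 3} (the case $p=1$):}
\smallskip

For $\tau>0$ let $w_\tau:=\chi_{\{u>\tau\}}$, so that $w_\tau^*=\chi_{\{u^*>\tau\}}$. The identity
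\[
 |u(\xi)-u(\eta)|=\int_0^{+\infty}d\tau\,|w_\tau(\xi)-w_\tau(\eta)|^2
\]
and its analogue for $u^*$ yield the coarea formulas
\[
 \En_1[u]=\int_0^{+\infty}d\tau\,\En_2[w_\tau],
 \qquad
 \En_1[u^*]=\int_0^{+\infty}d\tau\,\En_2[w_\tau^*].
\]
In particular $\En_2[w_\tau]<+\infty$ for almost every $\tau$, and Step 1 gives \eqref{eq:main}. Equality holds if and only if $\En_2[w_\tau^*]=\En_2[w_\tau]$ for almost every $\tau$. By Step 2, this is the condition in $(ii)$. If $u$ is a characteristic function, then $w_\tau=u$ for $0<\tau<1$ and $w_\tau=0$ for $\tau\geq1$, which gives the remaining part of $(i)$.
\end{proof}

\begin{remark}\label{rem:infinite}
One may extend the cylindrical rearrangement by setting $A^*:=\R^{n-1}$ when $|A|=+\infty$. Theorem~\ref{thm:main} remains true as long as $u^*$ is finite a.e., so that its seminorm is defined. Indeed, for such $A$ the recursion in Section~\ref{sec:approx} gives $\Ex\,|B\setminus A_j|\to0$ for every ball $B$, which is all that Step 3 of that section uses. Finite measure enters only once more, in \eqref{eq:escape}. There we now conclude that each $U_{z,t}$ has measure $0$ or $+\infty$, so that $u^*$ depends only on $z$. Its energy is then $0$ or $+\infty$, by translation invariance in $\R^{n-1}$. Hence $\En_q[u]=\En_q[u^*]=0$, and $u=u^*$ is constant.
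\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} F. Alcover and R. Bruera, \emph{Periodic Delaunay cylinders with constant anisotropic nonlocal mean curvature}, arXiv:2602.18219.

\bibitem{AL} F. J. Almgren, Jr. and E. H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem{BT} A. Baernstein II and B. A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem{BS} F. Brock and A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{B} A. Burchard, \emph{Rate of convergence of random polarizations}, arXiv:1108.5500.

\bibitem{BF} A. Burchard and M. Fortier, \emph{Random polarizations}, Adv. Math. \textbf{234} (2013), 550--573; arXiv:1104.4103 (numbering as cited in \cite{B}).

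\bibitem{BH} A. Burchard and H. Hajaiej, \emph{Rearrangement inequalities for functionals with monotone integrands}, J. Funct. Anal. \textbf{233} (2006), 561--582.

\bibitem{CCM1} X. Cabr\'e, G. Csat\'o, and A. Mas, \emph{Existence and symmetry of periodic nonlocal-CMC surfaces via variational methods}, arXiv:2210.15590.

\bibitem{CCM2} X. Cabr\'e, G. Csat\'o, and A. Mas, \emph{Periodic solutions to integro-differential equations: variational formulation, symmetry, and regularity}, arXiv:2404.06462.

\bibitem{CM} G. Csat\'o and A. Mas, \emph{Strict rearrangement inequalities: nonexpansivity and periodic Gagliardo seminorms}, Trans. Amer. Math. Soc. (2025), doi:10.1090/tran/9510; arXiv:2411.15308.

\bibitem{DDDV} J. D\'avila, M. del Pino, S. Dipierro, and E. Valdinoci, \emph{Nonlocal Delaunay surfaces}, Nonlinear Anal. \textbf{137} (2016), 357--380.

\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

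\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HLZ} H. Hajaiej, Q. Li, and W. Zhan, \emph{Strict rearrangement inequalities for logarithmic $p$-Laplacians}, arXiv:2611.01366.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{VS} J. Van Schaftingen, \emph{Approximation of symmetrizations and symmetry of critical points}, Topol. Methods Nonlinear Anal. \textbf{28} (2006), 61--85.

\bibitem{W} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\end{thebibliography}

\end{document}
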